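\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\FF}{\mathrm{F}}

\begin{document}
\title{\bf A short proof of the Wei--Fyodorov formula for random matrices
with prescribed singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a positive diagonal matrix and $U$ a Haar unitary matrix. We give a
short, self-contained proof of the formula of Wei and Fyodorov for the mean
eigenvalue density of $U\sqrt G$. Two changes of variables show that the squared
modulus of a randomly chosen eigenvalue is distributed as the root of one scalar
equation with independent exponential coefficients. The formula then follows by
partial fractions.
\end{abstract}

\section{Introduction}

The theorems of Weyl and Horn \cite{sing} say where the eigenvalues of a matrix
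with given singular values can lie. To ask where they lie on average, one fixes
$G=\diag(g_1,\dots,g_N)\ge0$ and considers $A=U\sqrt G$, with $U$ Haar distributed
on $\UU(N)$. For $G\le1$ these matrices also model open chaotic quantum maps, see
\cite{FS}. The mean eigenvalue density was found for truncated unitary matrices in
\cite{ZS}, and rank-one deviations from unitarity are treated in \cite{FK}. Wei and
Fyodorov \cite{WF} obtained it for general $G$ and finite $N$.

We know of two routes to the general result. The original one writes a ratio of
determinants as a superintegral, applies the colour-flavour transformation, and
continues analytically in a regularising parameter. The second is due to Allard
and Kieburg \cite{AK}, who obtain the density in a determinantal form. They start
from the theorem of Kieburg and K\"osters \cite{KK}, which relates the joint density
of all the eigenvalues to that of all the singular values through the spherical
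transform on $\mathrm{GL}(N,\mathbb C)$. They then integrate out all eigenvalues
but one and invert a Mellin transform.

The proof below needs no superanalysis, no spherical functions, no joint density
of eigenvalues and no regularisation. It uses the change of variables formula,
elementary determinant identities and partial fractions. If $Av=zv$ and $\|v\|=1$,
then $|z|^2=v^*Gv$, so it is enough to know the distribution of one eigenvector.
Its density is an integral over a parameter $t\in(0,1)$. The main observation is
that, for each $t$, the integrand is the Jacobian of the map
\begin{align}\label{eq:idea}
|v_j|^2\ \longmapsto\ (1-t)\,|v_j|^2+t\,\frac{g_j|v_j|^2}{v^*Gv}\;,\qquad j=1,\dots,N .
\end{align}
A substitution therefore removes it, and only independent exponential variables
remain.

The ideas leading to the eigenvector density are known, although we prove what we
use. Counting eigenvalues through one eigenvector at a time is the method of
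Edelman, Kostlan and Shub \cite{EKS}; Fyodorov \cite{F} gives a general Kac--Rice
version. The Jacobian in Lemma 3.1 is the projective analogue of the one computed by
Dedieu and Shub \cite{DS} for invariant flags, and we find it as in the usual proof
of Weyl's integration formula. Lemma 3.2 is the simplest case of a theorem of
Fyodorov and Khoruzhenko \cite{FK}, who combined it with a reduction of dimension
to treat the rank-one case. Our contribution is the use of the substitution
\eqref{eq:idea}, which handles arbitrary $G$, and the resulting Theorem 2.2. We have
not found these in the literature.

\section{Statement of the Main Results}

Throughout, $N\ge2$ and $\langle\cdots\rangle$ denotes the average over the
normalised Haar measure. The mean density $\rho$ of the eigenvalues
$z_1,\dots,z_N$ of $A$ is normalised by
\[
\Big\langle\frac1N\sum_{k=1}^Nf(z_k)\Big\rangle=\int_{\mathbb C}f(z)\,\rho(z)\,\frac{d^2z}{\pi}\;.
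\]
Let $X=|z_k|^2$, with the index $k$ chosen uniformly at random. Since
$e^{\mathrm i\phi}U$ has the same law as $U$, the mean eigenvalue distribution is
rotation invariant. Hence $\rho(z)=\Psi(|z|^2)$ means exactly that $\Psi$ is the
probability density of $X$.

As in \cite{WF}, let $\mathrm s^l_{[i]}$ be the $l$-th elementary symmetric
polynomial in the variables $g_j$, $j\ne i$. Put $\Pi_i=\prod_{j\ne i}(g_i-g_j)$ and,
with $y=|z|^2$,
\begin{align}
\FF_\Delta(g_i)&=\frac{(g_i-y)^{N-2}}{\Pi_i}\sum_{l=0}^{N-1}\binom{N-1}{l}^{-1}
\frac{\mathrm s^l_{[i]}}{y^{l+1}}\,\big[\,lg_i+(N-1-l)y\,\big]\;,\label{eq:fdelta}\\
\FF_-(g_i)&=-\frac{Ng_i^{N-1}}{\Pi_i}\sum_{l=0}^{N-1}\binom{N-1}{l}^{-1}
\frac{l\,\mathrm s^l_{[i]}}{y^{l+1}}\;,\qquad
\FF_+(g_i)=\FF_-(g_i)+\FF_\Delta(g_i)\;.
\end{align}

\medskip
\noindent{\bf Theorem 2.1} (Wei and Fyodorov \cite{WF}). Let $0<g_1<\dots<g_N$. The
mean eigenvalue density of $A=U\sqrt G$ exists, vanishes outside the annulus
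$g_1\le|z|^2\le g_N$, and is given by
\begin{align}\label{eq:main}
\rho(z)=\Psi(|z|^2)=\frac1N\sum_{i:\ g_i>|z|^2}\FF_\Delta(g_i)
=\frac1N\sum_{i=1}^N\FF_\sigma(g_i)\;,
\end{align}
where $\sigma=+$ for $g_i>|z|^2$ and $\sigma=-$ for $g_i<|z|^2$.

\medskip
\noindent{\bf Remark}: In Theorem 2.1 of the arXiv version of \cite{WF} the two
values of $\sigma$ are interchanged. This is a misprint: for $N=2$ it would give the
negative function $-(1+g_1g_2/y^2)/(2(g_2-g_1))$ on the annulus. The formula in the
remark following that theorem, which is the one tested numerically there, is the
first sum in Eq.~\eqref{eq:main}.

\medskip
\noindent{\bf Remark}: The sum over $l$ in Eq.~\eqref{eq:fdelta} is also written in
\cite{WF} as
\[
\int_0^\infty\frac{N\,d\tau}{(1+\tau)^{N+2}}
\Big[N-\tau+\frac{g_i}{y}(N\tau-1)\Big]\prod_{j\ne i}\Big(1+\frac{\tau g_j}{y}\Big)\;.
\]
The two forms agree term by term. Indeed, the numbers
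$m_l=\int_0^\infty N\tau^l(1+\tau)^{-N-2}d\tau=N\,l!\,(N-l)!/(N+1)!$ satisfy
$Nm_l-m_{l+1}=(N-1-l)/\binom{N-1}{l}$ and $Nm_{l+1}-m_l=l/\binom{N-1}{l}$.

\medskip
We deduce Theorem 2.1 from a description of $X$ itself. For $t\in(0,1)$ and
$\xi\in(0,\infty)^N$ define
\begin{align}\label{eq:H}
H(y)=\sum_{j=1}^N\xi_j\,\frac{g_j-y}{(1-t)y+tg_j}\;,\qquad y>0 .
\end{align}
The $j$-th fraction has derivative $-g_j/((1-t)y+tg_j)^2$. Thus for $G>0$ the
function $H$ decreases strictly from $\sum_j\xi_j/t$ to $-\sum_j\xi_j/(1-t)$, and it has
exactly one root $Y=Y(t,\xi)>0$.

\medskip
\noindent{\bf Theorem 2.2}. Let $G>0$, with repeated entries allowed. Let $t$ be
uniform on $(0,1)$ and let $\xi_1,\dots,\xi_N$ be exponential with mean one, all
independent. Then $X$ has the same law as $Y(t,\xi)$.

\medskip
Both theorems are proved in Section 3. The rest of this section gives
consequences, which are not used in those proofs. For singular $G$ we set $Y=0$ if
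$H$ has no positive root. In all cases $H$ is positive on $(0,Y)$ and negative on
$(Y,\infty)$.

\medskip
\noindent{\bf Corollary 2.3}. Theorem 2.2 holds for every diagonal $G\ge0$.

\medskip
\noindent{\bf Proof}: Apply it to $G+\varepsilon$ and let $\varepsilon\downarrow0$.
For each $U$ the eigenvalues converge. For each $(t,\xi)$ the functions $H$ converge
pointwise, so their roots converge to $Y$ by the sign property just stated.
\hfill$\Box$

\medskip
\noindent Example {\bf (truncated unitary matrix, cf.\ \cite{ZS})}:\\
Let $g_1=\dots=g_M=0$ and $g_{M+1}=\dots=g_N=1$, where $0<M<N$. The ratio
$b=\sum_{j>M}\xi_j/\sum_j\xi_j$ has the law $\mathrm{Beta}(N-M,M)$, and $H(y)=0$ reduces
to $(1-t)y=b-t$. Hence $X$ is distributed as $\max(b-t,0)/(1-t)$.

\medskip
\noindent{\bf Corollary 2.4}. Suppose that $\frac1N\sum_j\delta_{g_j}$ converges
weakly, as $N\to\infty$, to a probability measure $\nu$ on $[0,\infty)$. Let
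$y_\nu(t)$ be the positive root of
\begin{align}\label{eq:HL}
\int\frac{g-y}{(1-t)y+tg}\,d\nu(g)=0\;,
\end{align}
or zero if there is none. Then $X$ converges in law to $y_\nu(t)$, with $t$ uniform
on $(0,1)$.

\medskip
\noindent{\bf Proof}: For fixed $t$ and $y$ the integrand is bounded and continuous
in $g$. By Chebyshev's inequality, $H(y)/N$ tends in probability to the integral.
This limit is positive for $0<y<y_\nu(t)$ and negative for $y>y_\nu(t)$. Hence
$Y\to y_\nu(t)$ in probability for each $t$. \hfill$\Box$

\medskip
\noindent{\bf Remark}: In terms of the $S$-transform, Eq.~\eqref{eq:HL} reads
$y=1/S_\nu(-t)$, which is the law of Haagerup and Larsen \cite{HL}. So the exact
answer at finite $N$ is their equation with random weights. Bogomolny \cite{B}
derived this limit from Eq.~\eqref{eq:main} by a saddle point method. Corollary 2.4
concerns only the mean distribution; the single ring theorem \cite{GKZ} gives
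convergence in probability under further hypotheses.

\section{Steps of the proof}

In this section $G>0$, and $c$ denotes positive constants depending only on $N$.

\subsection{The density of an eigenvector}

Let $\mathbb P$ be the space of complex lines in $\mathbb C^N$, and $\mu$ its unitarily
invariant probability measure. Represent a line by a unit vector $v$, and put
\[
x=v^*Gv\;,\qquad u=x^{-1/2}\sqrt G\,v\;.
\]
Complete the unit vectors $v$ and $u$ to unitary matrices $Q=(v,Q_\perp)$ and
$R=(u,R_\perp)$. Define the $(N-1)\times(N-1)$ matrix
$B=x^{-1/2}R_\perp^*\sqrt G\,Q_\perp$. Since $R_\perp^*\sqrt G\,v=0$ and
$Q_\perp Q_\perp^*=1-vv^*$, we have
\begin{align}\label{eq:B}
x^{-1/2}R_\perp^*\sqrt G=BQ_\perp^*\;,\qquad\text{and so}\qquad
BB^*=x^{-1}R_\perp^*GR_\perp\;.
\end{align}
Below, $W$ is Haar distributed on $\UU(N-1)$.

\medskip
\noindent{\bf Lemma 3.1}. For every Borel function $f\ge0$,
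\begin{align}\label{eq:count}
\mathbb E f(X)=c\int_{\mathbb P}f(x)\,\big\langle|\det(1-WB)|^2\big\rangle_W\,d\mu(v)\;.
\end{align}

\noindent{\bf Proof}: We use the change of variables formula with multiplicities
\cite[\S3.2]{Fed}. It says that, for a smooth map $\Phi:M\to M'$ between Riemannian
manifolds of the same dimension and a Borel function $\varphi\ge0$ on $M$,
\[
\int_{M'}\sum_{m\in\Phi^{-1}(m')}\varphi(m)\,dm'=\int_M\varphi\,|\mathrm{Jac}\,\Phi|\,dm\;.
\]

By the Gram--Schmidt process, $\mathbb P$ is covered by finitely many open sets
$\Omega$ on which $Q$ and $R$ can be chosen smoothly. The vector $v$ is an
eigenvector of $U\sqrt G$ exactly when $Uu\in\mathbb Cv$, that is, when
\[
U=QKR^*\;,\qquad K=\diag(e^{\mathrm i\theta},W)\in\UU(1)\times\UU(N-1)\;.
\]
The eigenvalue is then $e^{\mathrm i\theta}\sqrt x$. Thus $\Phi(v,K)=QKR^*$ maps
$\Omega\times\UU(1)\times\UU(N-1)$ to $\UU(N)$, both of dimension $N^2$, and the
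preimages of $U$ correspond one-to-one to the eigenlines of $U\sqrt G$ in $\Omega$.

Differentiating $U=QKR^*$ gives the anti-Hermitian matrix
\begin{align}\label{eq:dU}
Q^*(dU\,U^*)Q=dK\,K^*+Q^*dQ-K(R^*dR)K^*\;.
\end{align}
Up to constant factors, its independent entries are orthonormal coordinates on the
tangent space of $\UU(N)$. The same is true of $dK\,K^*$ for $\UU(1)\times\UU(N-1)$, and
of $\alpha=Q_\perp^*dv$ for $\mathbb P$. The diagonal blocks of Eq.~\eqref{eq:dU} equal
$dK\,K^*$ plus terms depending only on the variation of $v$. By Eq.~\eqref{eq:B},
$R_\perp^*du=x^{-1/2}R_\perp^*\sqrt G\,dv=B\alpha$, so the lower left block is
\[
Q_\perp^*dv-e^{-\mathrm i\theta}WR_\perp^*du=(1-e^{-\mathrm i\theta}WB)\,\alpha\;.
\]
The differential of $\Phi$ is therefore block triangular, and
$|\mathrm{Jac}\,\Phi|=c\,|\det(1-e^{-\mathrm i\theta}WB)|^2$.

Split $\mathbb P$ into finitely many Borel pieces, each inside one $\Omega$. Apply
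the change of variables formula to $f(x)$ on each piece, add the results, and absorb
$e^{-\mathrm i\theta}$ into $W$. This gives Eq.~\eqref{eq:count}, provided that
$U\sqrt G$ almost surely has $N$ distinct eigenvalues. It does, because the
discriminant of its characteristic polynomial is real analytic on the connected
group $\UU(N)$ and is nonzero at any diagonal $U$ with distinct entries.
\hfill$\Box$

\medskip
To evaluate the average over $W$ we use Euler's integral
\begin{align}\label{eq:beta}
N\int_0^1t^l(1-t)^{N-1-l}\,dt=\binom{N-1}{l}^{-1}.
\end{align}

\noindent{\bf Lemma 3.2} (\cite{FK}). For every $(N-1)\times(N-1)$ matrix $B$,
\begin{align}\label{eq:second}
\big\langle|\det(1-WB)|^2\big\rangle_W=N\int_0^1\det(1-t+tBB^*)\,dt\;.
\end{align}

\noindent{\bf Proof}: By the singular value decomposition and Haar invariance, we
may take $B=\diag(b_i)\ge0$. Put $b_I=\prod_{i\in I}b_i$ and expand in principal minors:
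\[
\det(1-WB)=\sum_{I\subset\{1,\dots,N-1\}}(-1)^{|I|}\,b_I\det W_{II}\;.
\]
Two different terms are orthogonal, as one sees by changing the sign of a row of $W$
that occurs in only one of them. For fixed $I$, the variables $|\det W_{IJ}|^2$ with
$|J|=|I|$ have the same law, by permuting columns, and add up to $1$, by the
Cauchy--Binet formula. So the left side of Eq.~\eqref{eq:second} is
$\sum_Ib_I^2/\binom{N-1}{|I|}$. By Eq.~\eqref{eq:beta}, so is the right side.
\hfill$\Box$

\subsection{The substitution: proof of Theorem 2.2}

Put $d_j=1-t+tg_j/x$ and $D=\diag(d_1,\dots,d_N)$. By Eq.~\eqref{eq:B}, the matrix
$1-t+tBB^*$ is $R^*DR$ with its first row and column deleted. Cramer's rule gives
\begin{align}\label{eq:J}
\det(1-t+tBB^*)=\det D\cdot u^*D^{-1}u\;.
\end{align}
The measure $\mu$ is the law of the line through a standard complex Gaussian vector
$\zeta$, and the variables $p_j=|\zeta_j|^2$ are independent and exponential with
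mean one. In terms of them,
\[
S=\sum_jp_j\;,\qquad x=\frac1S\sum_jg_jp_j\;,\qquad|u_j|^2=\frac{g_jp_j}{xS}\;.
\]
The two lemmas and Eq.~\eqref{eq:J} now give
\begin{align}\label{eq:p}
\mathbb Ef(X)=c\int_0^1dt\int_{(0,\infty)^N}f(x)\,e^{-S}\,\big(\det D\cdot u^*D^{-1}u\big)\,dp\;.
\end{align}
For fixed $t\in(0,1)$ we substitute
\[
\xi_j=d_j\,p_j=\Big(1-t+\frac{tg_j}{x(p)}\Big)p_j\;,\qquad j=1,\dots,N .
\]
This map has three properties.

\begin{enumerate}
\item[(i)] \emph{It preserves $S$}, since $\sum_j\xi_j=(1-t)S+tS=S$.

\item[(ii)] \emph{It is a bijection of $(0,\infty)^N$, and $x(p)=Y(t,\xi)$.}
A preimage of $\xi$ with $x(p)=y$ can only be $p_j=\xi_j/(1-t+tg_j/y)$. For this point
$\sum_j(g_j-y)p_j=yH(y)$. So it satisfies $x(p)=y$ if and only if $H(y)=0$, that is,
$y=Y$.

\item[(iii)] \emph{Its Jacobian is $\det D\cdot u^*D^{-1}u>0$.}
From $\partial x/\partial p_k=(g_k-x)/S$ we get
\[
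\frac{\partial\xi_j}{\partial p_k}=d_j\delta_{jk}-\frac{tg_jp_j}{x^2}\cdot\frac{g_k-x}{S}
=d_j\delta_{jk}-|u_j|^2(d_k-1)\;.
\]
This is a rank-one perturbation of $D$. As $\sum_j|u_j|^2=1$, its determinant is
\[
\det D\,\Big(1-\sum_j|u_j|^2\,\frac{d_j-1}{d_j}\Big)=\det D\,\sum_j\frac{|u_j|^2}{d_j}\;.
\]
\end{enumerate}
Hence Eq.~\eqref{eq:p} becomes
\[
\mathbb Ef(X)=c\int_0^1dt\int_{(0,\infty)^N}f\big(Y(t,\xi)\big)\,e^{-\xi_1-\dots-\xi_N}\,d\xi\;.
\]
Taking $f=1$ shows that $c=1$. This proves Theorem 2.2. \hfill$\Box$

\subsection{Partial fractions: proof of Theorem 2.1}

Let the $g_j$ be distinct. Fix $t\in(0,1)$ and $y>0$ different from all the $g_j$.
Since $H$ is strictly decreasing, $Y>y$ if and only if $\sum_jh_j\xi_j>0$, where
$h_j=(g_j-y)/((1-t)y+tg_j)$. The numbers $h_j$ are nonzero and distinct, they have the
signs of $g_j-y$, and
\[
\frac{h_i}{h_i-h_j}=\frac{(g_i-y)(1-t+tg_j/y)}{g_i-g_j}\;.
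\]
The characteristic function of $\sum_jh_j\xi_j$ is
\[
\prod_{j=1}^N\frac1{1-\mathrm i\omega h_j}=\sum_{i=1}^N\frac{a_i}{1-\mathrm i\omega h_i}\;,
\qquad a_i=\prod_{j\ne i}\frac{h_i}{h_i-h_j}\;.
\]
Its law is therefore the linear combination of the laws of $h_i\xi_i$ with
coefficients $a_i$, and it gives mass $\sum_{h_i>0}a_i$ to $(0,\infty)$. We integrate
over $t$ and use Theorem 2.2 and Eq.~\eqref{eq:beta}:
\begin{align}
\Prob(X>y)&=\sum_{i:\ g_i>y}\frac{(g_i-y)^{N-1}}{\Pi_i}
\int_0^1\prod_{j\ne i}\Big(1-t+\frac{tg_j}{y}\Big)\,dt\nonumber\\
&=\frac1N\sum_{i:\ g_i>y}\frac1{\Pi_i}\sum_{l=0}^{N-1}\binom{N-1}{l}^{-1}
\mathrm s^l_{[i]}\,\frac{(g_i-y)^{N-1}}{y^l}\;.\label{eq:tail}
\end{align}
Since $N\ge2$, the right side is continuous and piecewise smooth in $y>0$. Also
$g_1\le X\le g_N$, because $X=v^*Gv$ for a unit vector $v$. Hence $X$ has a density
$\Psi$, which vanishes outside $[g_1,g_N]$ and equals minus the derivative of
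Eq.~\eqref{eq:tail}. Now
\[
-\frac{d}{dy}\,\frac{(g_i-y)^{N-1}}{y^l}
=\frac{(g_i-y)^{N-2}}{y^{l+1}}\,\big[\,lg_i+(N-1-l)y\,\big]\;,
\]
so $\Psi(y)=\frac1N\sum_{g_i>y}\FF_\Delta(g_i)$. This is the first sum in
Eq.~\eqref{eq:main}.

The second sum differs from it by $\frac1N\sum_i\FF_-(g_i)$, which is zero. Indeed,
comparing coefficients in the Lagrange interpolation formula
$w^{N-1}=\sum_ig_i^{N-1}\Pi_i^{-1}\prod_{j\ne i}(w-g_j)$ gives
$\sum_ig_i^{N-1}\mathrm s^l_{[i]}/\Pi_i=0$ for $l\ge1$, and the term $l=0$ of $\FF_-$
vanishes. This proves Theorem 2.1. \hfill$\Box$

\section{Open problems}

Wei and Fyodorov also ask for the density when $U$ is orthogonal or symmetric
unitary. The argument above does not cover these cases. For the real eigenvalues in
the orthogonal case, for instance, the Jacobian is the modulus of a determinant
rather than its square, and the expansion in Lemma 3.2 no longer applies. It would
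also be useful to have an analogue of Theorem 2.2 for a pair of eigenvalues. This
could strengthen Corollary 2.4 to convergence in probability of the empirical
distribution, with no further assumption on $G$.

\end{document}
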